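\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{hypo}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hC}{\hat{\mathcal{C}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Lift}{\mathrm{Lift}}
\newcommand{\Spec}{\operatorname{Spec}}

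\begin{document}

\title{Local rings which are deformation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cW$ be a complete local commutative Noetherian ring whose residue field $k$ is an arbitrary field of characteristic $p>0$. We determine the Noetherian $\cW$-algebras which are universal deformation rings of representations of profinite groups over $k$. They are the completions, at suitable $k$-points, of the rings $\cW\otimes_{\Z}B$, where $B$ is a Noetherian local ring with finitely generated residue field. The groups satisfying Mazur's $p$-finiteness condition correspond to those $B$ which are essentially of finite type over a power series ring over $\Z_p$. This solves the inverse problem of Bleher, Chinburg and de Smit, whose answer was known for finite $k$. In contrast with that case, for every infinite $k$ there is a flat hypersurface over $\cW$ which is not even a versal deformation ring. We also solve the inverse problem for representations over $p$-adic fields.
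\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Fix a field $k$ of characteristic $p>0$ and a complete local commutative Noetherian ring $\cW$ with residue field $k$. Write $\hC$ for the category of complete local commutative Noetherian $\cW$-algebras having residue field $k$. Let $V$ be a continuous finite dimensional representation of a profinite group $\Gamma$ over the discrete field $k$. By the theory of Mazur and Schlessinger \cite{Maz,Sch}, $V$ has a versal deformation ring $R_{\cW}(\Gamma,V)$ in $\hC$ precisely when $H^1(\Gamma,\End_k(V))$ has finite dimension. This ring is universal if $\End_{k\Gamma}(V)=k$; see \cite{dSL}. The finiteness is automatic under Mazur's condition $\Phi_p$, which requires each open subgroup of $\Gamma$ to have only finitely many continuous homomorphisms to $\Z/p$. Bleher, Chinburg and de Smit raised the following inverse problem.

\begin{question}
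\label{q:inverse}
Given $k$ and $\cW$, which rings in $\hC$ arise as $R_{\cW}(\Gamma,V)$ when $\Gamma$ and $V$ vary?
\end{question}

The question appears for versal rings in \cite{BCdS1}, and for universal rings of groups satisfying $\Phi_p$ in \cite{BCdS2}. In both papers $k$ and $\cW$ are arbitrary. The answer uses the following construction.

\begin{dfn}
\label{d:model}
A \emph{model} is a commutative Noetherian local ring $B$ whose residue field $k_B$ is a finitely generated extension of $\F_p$, together with an embedding $k_B\to k$. It is \emph{of finite type} if it is a localization of a finitely generated algebra over some $\Z_p[[y_1,\dots,y_m]]$, with the $y_i$ mapping into the maximal ideal of $B$. We let $B_{\cW}$ be the completion of $\cW\otimes_{\Z}B$ at the kernel of $\cW\otimes_{\Z}B\to k$.
\end{dfn}

The ring $B_{\cW}$ lies in $\hC$ (Lemma \ref{l:represent}). We prove:

\begin{thm}
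\label{t:main}
Let $k$ and $\cW$ be arbitrary, and let $R$ be a ring in $\hC$.
\begin{enumerate}
\item[(a)] $R$ is the universal deformation ring of a representation of a profinite group if and only if $R\cong B_{\cW}$ for a model $B$.
\item[(b)] $R$ is the universal deformation ring of a representation of a profinite group satisfying $\Phi_p$ if and only if $R\cong B_{\cW}$ for a model $B$ of finite type.
\item[(c)] $R$ is the universal deformation ring of an absolutely irreducible representation of a profinite group if and only if $R\cong B_{\cW}$ for a model $B$ with $k_B$ finite.
\end{enumerate}
In each case one can choose $V$ with $\End_{k\Gamma}(V)=k$ and $\dim_kV\le 24$. In $(b)$ and $(c)$ one can choose $\Gamma$ to be topologically finitely generated.
\end{thm}

For versal rings we obtain:

\begin{thm}
\label{t:versal}
If $k$ is separably closed or algebraic over $\F_p$, then parts $(a)$ and $(b)$ of Theorem $\ref{t:main}$ remain true with ``versal'' in place of ``universal''. For arbitrary $k$ and each versal ring $R=R_{\cW}(\Gamma,V)$ in $\hC$, some power series ring $R[[z_1,\dots,z_r]]$ is isomorphic to $B_{\cW}$ for a model $B$, which can be taken of finite type if $\Gamma$ satisfies $\Phi_p$.
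\end{thm}

Thus for the remaining fields $k$ we determine the versal rings only up to adjoining variables.

Because the tensor product in Definition \ref{d:model} is taken over $\Z$, a transcendental constant in the equations of $B$ becomes a variable in $B_{\cW}$. For instance, let $k$ be perfect, let $\cW=W(k)$ be its ring of Witt vectors, and suppose the residue of $u\in W(k)$ is transcendental over $\F_p$. Then
$$W(k)[[\delta,t]]/\bigl(t(t-p)(t-(u+\delta)p)\bigr)$$
is a universal deformation ring, while the finite flat complete intersection
$$W(k)[[t]]/\bigl(t(t-p)(t-up)\bigr)$$
is not a versal deformation ring of any profinite group (Example \ref{e:witt}). The classification has the following general consequences.

\begin{cor}
\label{c:main}
\mbox{}
\begin{enumerate}
\item[(a)] Every ring in $\hC$ is a versal deformation ring if and only if $k$ is finite and $p$ generates the maximal ideal $\gm_{\cW}$ of $\cW$. If $k$ is infinite, some flat hypersurface over $\cW$ in at most three variables is not a versal deformation ring.
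\item[(b)] Every universal deformation ring in $\hC$ arises from a group satisfying $\Phi_p$ if and only if $k$ is algebraic over $\F_p$.
\item[(c)] Suppose $R/\gm_{\cW}R$ is Artinian, or that its closed point is its unique non-regular point. Then $R$ is a universal deformation ring if and only if $R\cong\cW\hat\otimes_{W(\F)}B$ for a finite subfield $\F$ of $k$ and a complete Noetherian local ring $B$ with residue field $\F$.
\end{enumerate}
\end{cor}

One also deforms continuous representations over a finite extension $K$ of $\Q_p$, using Artinian $K$-algebras with their $p$-adic topology. Here the answer is different.

\begin{thm}
\label{t:padic}
Let $R$ be a complete local commutative Noetherian $K$-algebra with residue field $K$. Then $R$ is the universal deformation ring of an absolutely irreducible continuous representation of a profinite group over $K$. It is a versal, or equivalently a universal, deformation ring for a group satisfying $\Phi_p$ if and only if $R\cong K[[x_1,\dots,x_d]]/(f_1,\dots,f_c)$ with all $f_i$ convergent in a neighborhood of $0$.
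\end{thm}

We next recall what was known about Question \ref{q:inverse}. It grew out of Flach's question whether a Noetherian universal deformation ring can fail to be a complete intersection. The first such ring was found in \cite{BC}. In \cite{BCdS1,BCdS2} the rings $\cW[[t]]/(p^nt,t^2)$ were realized for all $k$ and $\cW$. The authors of those papers remarked that they knew no ring with perfect residue field $k$ which is not a deformation ring relative to $W(k)$.

For finite $k$ and $\cW=W(k)$, Dorobisz \cite{Dor} and, independently, Eardley and Manoharmayum \cite{EM} proved that every $R$ in $\hC$ is the universal deformation ring of the standard representation of $\mathrm{SL}_n(R)$ for large $n$. Together with the base change theorem of \cite{BCdS1}, this gives the ``if'' part of Theorem \ref{t:main}(c), which is therefore not new. When $k$ is infinite the group $\mathrm{SL}_n(R)$ is no longer profinite, and Theorem \ref{t:main}(c) shows that absolutely irreducible representations yield nothing beyond base changes from finite fields. Necessary conditions and examples for the narrower problem in which $\Gamma$ is finite can be found in \cite{Dor2,Lara}; we do not treat that problem here.

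The paper is organized as follows.

In \S\ref{s:models} we fix definitions and study the passage from $B$ to $B_{\cW}$.

In \S\ref{s:descent} we show that deformation rings have models. For groups satisfying $\Phi_p$ we use the fact, due to Wang-Erickson \cite{WE}, that representations form algebraic families over a complete local ring with finite residue field. We include a short proof of the version we need.

In \S\ref{s:construct} we construct a group from each model. We encode $B$ in a profinite ring of triangular $3\times3$ matrices, although $B$ is not profinite when $k_B$ is infinite. The triangular ring is suggested by the realization of projective schemes as moduli spaces of modules by Huisgen-Zimmermann, Hille and Reineke \cite{HZ,Hil,Rei}. We then pass from rings to groups by a non-commutative version of Dorobisz's argument with elementary matrices.

In \S\ref{s:examples} we prove Corollary \ref{c:main}, using cross ratios in the manner of Whitney \cite{Whi}. Theorem \ref{t:padic} is proved in \S\ref{s:padic}.

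\section{Deformation rings and base changes of models}
\label{s:models}

Let $\cC$ be the subcategory of Artinian rings in $\hC$, and let $\gm_A$ denote the maximal ideal of a local ring $A$. Let $\rho:\Gamma\to\GL_n(k)$ be a matrix form of $V$. For $A$ in $\hC$, let $\Lift_\rho(A)$ be the set of continuous homomorphisms $\tau:\Gamma\to\GL_n(A)$ which reduce to $\rho$. Two lifts are \emph{strictly equivalent} if they are conjugate under $1+\Mat_n(\gm_A)$, and $\Def_\rho(A)$ is the set of strict equivalence classes. We define $\Def_\sigma$ in the same way for a continuous unital homomorphism $\sigma:\Lambda\to\Mat_n(k)$ from a profinite ring $\Lambda$, which need not be commutative.

A ring $R$ in $\hC$ is a \emph{versal deformation ring} of $\rho$ if there is a natural transformation $\Hom_{\hC}(R,A)\to\Def_\rho(A)$ which is surjective for all $A$ in $\hC$ and bijective for the ring $k[\epsilon]$ of dual numbers. It is \emph{universal} if the transformation is always bijective. Two versal rings of $\rho$ surject onto each other, so being Noetherian they are isomorphic.

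One has $\Def_\rho(A)=\varprojlim_j\Def_\rho(A/\gm_A^j)$. Surjectivity follows by lifting conjugating matrices. For injectivity, the strict equivalences modulo $\gm_A^j$ between two lifts form a coset of a module of finite length, and an inverse limit of such cosets is non-empty. Hence universality can be tested on $\cC$.

For a model $B$ and a ring $A$ in $\hC$, put
$$h_B(A)=\{\text{ring homomorphisms }B\to A\text{ which lift }B\to k\}.$$
These homomorphisms are local, so $B$ and its completion $\hat B$ define the same functor.

Choose $u_1,\dots,u_d\in B$ which include generators of $\gm_B$ and whose residues generate the field $k_B$. Let $\gp$ be the kernel of the map $\Z[U]=\Z[U_1,\dots,U_d]\to k$ sending $U_i$ to the residue of $u_i$, and let $P$ be the completion of $\Z[U]_{\gp}$. Sending $U_i$ to $u_i$ gives a surjection
\begin{equation}
\label{e:present}
\pi:P\to\hat B .
\end{equation}
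Let $f_1,\dots,f_c$ generate its kernel, and let $w_i\in\cW$ have the same image in $k$ as $u_i$.

\begin{lemma}
\label{l:represent}
The ring $B_{\cW}$ lies in $\hC$ and represents $h_B$, and
$$B_{\cW}\cong\cW[[\delta_1,\dots,\delta_d]]/\bigl(f_1(w+\delta),\dots,f_c(w+\delta)\bigr).$$
For a proper ideal $I$ of $B$ one has $(B/I)_{\cW}=B_{\cW}/IB_{\cW}$. Moreover $B_{\cW}/\gm_{\cW}B_{\cW}=(B/pB)_k$. If $k_B$ is finite, then $B_{\cW}=\cW\hat\otimes_{W(k_B)}\hat B$.
\end{lemma}

\begin{proof}
An element of $h_P(A)$ amounts to a choice of images $w_i+\delta_i$ of the $U_i$, with $\delta_i\in\gm_A$. So the displayed quotient represents $h_B$. Let $\mathfrak n$ be the kernel of $\cW\otimes_{\Z}B\to k$. The ring $(\cW\otimes_{\Z}B)/\mathfrak n^j$ is a quotient of the Noetherian ring $\cW\otimes_{\Z}\Z[U]_{\gp}$, so it lies in $\cC$. It represents $h_B$ on the rings $A$ with $\gm_A^j=0$. Taking the limit over $j$ proves the first assertion. The others follow by comparing functors; for the last one, note that $h_{W(k_B)}(A)$ has one element.
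\end{proof}

\begin{lemma}
\label{l:regular}
Let $B$ be a model with $pB=0$. Then $B\to B_k$ is faithfully flat, and $B_k/\gm_BB_k$ is a regular local ring whose dimension is the transcendence degree of $k_B$ over $\F_p$. If $B$ is complete or of finite type, all fibers of $B\to B_k$ are regular.
\end{lemma}

\begin{proof}
Since $\F_p$ is perfect, $k$ is formally smooth over $\F_p$. Hence $B\to B_k$ is formally smooth for the adic topologies, and so it is flat with regular closed fiber \cite[\S28]{Mats}. If $Z$ is an integral $\F_p$-variety with function field $k_B$, this fiber $(k_B)_k$ is the completed local ring of $Z\otimes k$ at a $k$-rational point, so it has dimension $\dim Z$. Finally, a formally smooth local homomorphism from an excellent local ring to a Noetherian local ring has geometrically regular fibers, by Andr\'e's theorem \cite{And}. Complete models and models of finite type are excellent.
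\end{proof}

\begin{lemma}
\label{l:limit}
Let $(B_i)$ be a directed inverse system of models with surjective transition maps. If $\bigcup_ih_{B_i}(k[\epsilon])$ has finite dimension over $k$, there is a complete model $B$, mapping compatibly to the $\hat B_i$, such that $h_B(A)=\bigcup_ih_{B_i}(A)$ for all $A$ in $\cC$. The ring $B$ does not depend on $\cW$ and is unchanged when $k$ is enlarged.
\end{lemma}

\begin{proof}
The ring $B_i/(p,\gm_{B_i}^2)$ has a coefficient field. So each $k_{B_i}$-linear map $\gm_{B_i}/(p,\gm_{B_i}^2)\to k$ is induced by an element of $h_{B_i}(k[\epsilon])$. It follows that the number of generators of $\gm_{B_i}$ is bounded independently of $i$. For fixed $j$, the rings $B_i/\gm_{B_i}^j$ therefore have bounded length, and they stabilize to an Artinian ring $B^{(j)}$. The quotient of $B^{(j+1)}$ by the $j$th power of its maximal ideal is $B^{(j)}$. Thus $B=\varprojlim_jB^{(j)}$ is a complete Noetherian local ring with $B/\gm_B^j=B^{(j)}$. If $\gm_A^j=0$, then both $h_B(A)$ and $\bigcup_ih_{B_i}(A)$ equal $h_{B^{(j)}}(A)$.
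\end{proof}

\section{Descending deformation rings}
\label{s:descent}

In this section we work under the following assumption.

\begin{hypo}
\label{h:versal}
The representation $\rho:\Gamma\to\GL_n(k)$ has a versal deformation ring $R$ in $\hC$. We put $r=n^2-\dim_k\End_{k\Gamma}(V)$.
\end{hypo}

\begin{thm}
\label{t:descent}
Assume Hypothesis $\ref{h:versal}$. Each of the following rings is isomorphic to $B_{\cW}$ for a model $B$, which can be taken of finite type if $\Gamma$ satisfies $\Phi_p$:
\begin{enumerate}
\item[(i)] $R[[z_1,\dots,z_r]]$;
\item[(ii)] $R$, if $k$ is separably closed or algebraic over $\F_p$;
\item[(iii)] $R$, if $R$ is universal.
\end{enumerate}
If $\rho$ is absolutely irreducible, then $R\cong B_{\cW}$ for a model with $k_B$ finite.
\end{thm}

We first describe the lifts of $\rho$ by schemes. For an open normal subgroup $\Delta$ of $\Gamma$ inside $\ker\rho$, let $Y_\Delta$ be the $\Z$-scheme of homomorphisms $\Gamma/\Delta\to\GL_n$. It is a closed subscheme of a power of $\GL_n$, stable under conjugation, and $\rho$ is a $k$-point of it. The $Y_\Delta$ form a directed system of closed immersions. Write $Y(A)_\rho$ for the set of morphisms $\Spec A\to Y$ which lift $\rho$. For every Artinian local ring $A$ whose residue field contains $k$, we have
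\begin{equation}
\label{e:union}
\Lift_\rho(A)=\bigcup_\Delta Y_\Delta(A)_\rho .
\end{equation}
Under $\Phi_p$ a single scheme suffices; compare \cite{WE}.

\begin{lemma}
\label{l:algebraic}
Suppose $\Gamma$ satisfies $\Phi_p$. There are elements $\gamma_1,\dots,\gamma_s\in\Gamma$ whose images generate $\rho(\Gamma)$, a complete Noetherian local ring $T$ with finite residue field, and a closed subscheme $Y\subset\GL_{n,T}^s$ stable under conjugation, with the following property. The tuple $(\rho(\gamma_j))_j$ defines a $k$-point of $Y$, and $\tau\mapsto(\tau(\gamma_j))_j$ gives a bijection $\Lift_\rho(A)\to Y(A)_\rho$ for all $A$ as in \eqref{e:union}.
\end{lemma}

\begin{proof}
Every lift maps $\ker\rho$ into a $p$-group. We may therefore replace $\Gamma$ by its largest quotient in which $\ker\rho$ becomes pro-$p$. By $\Phi_p$, this group has finitely many topological generators $\gamma_1,\dots,\gamma_s$. Let $\hat F\to\Gamma$ be the corresponding surjection from a free profinite group.

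Let $O$ be the coordinate ring of $\GL_{n,\Z}^s$, with tautological matrices $g_1,\dots,g_s$. Let $Q\subset O$ be the subring generated by the coefficients of the characteristic polynomials of all words of length at most $2n$ in the $g_j^{\pm1}$. It consists of conjugation invariant functions. Since $\rho(\Gamma)$ is finite, the map $O\to k$ given by $\rho$ sends $Q$ onto a finite field. Let $T$ be the completion of $Q$ at the kernel, and put $O'=T\otimes_QO$.

Shirshov's theorem \cite[\S4.2]{Row} says that a finitely generated algebra over a commutative ring is a finite module if it satisfies a monic multilinear identity of degree $m$ and all words of length at most $m$ in its generators are integral. By the theorems of Amitsur--Levitzki and Cayley--Hamilton, it applies with $m=2n$ to the $T$-subalgebra $\Lambda\subset\Mat_n(O')$ generated by the $g_j^{\pm1}$. So $\Lambda$ is finite over $T$, hence profinite, and the $g_j$ define a continuous homomorphism $\hat F\to\Lambda^*$. Define $Y\subset\Spec O'$ by the vanishing of the entries of $g-1$, for $g$ in the image of $\ker(\hat F\to\Gamma)$. Elements of $\Lambda$ are equivariant matrix valued functions, so $Y$ is stable under conjugation.

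A tuple of matrices over $A$ lifting $(\rho(\gamma_j))_j$ is a homomorphism $O\to A$, and it extends uniquely to $O'$. The resulting map $\Lambda\to\Mat_n(A)$ kills a power of $\gm_T$, so it gives the continuous homomorphism $\hat F\to\GL_n(A)$ having the prescribed values on generators. This factors through $\Gamma$ exactly when the point lies in $Y$.
\end{proof}

From now on $(Y_i)$ denotes the single scheme $Y$ if $\Gamma$ satisfies $\Phi_p$, and otherwise the system $(Y_\Delta)$, with $T=\Z$. In the second case we choose any $\gamma_1,\dots,\gamma_s$ whose images generate $\rho(\Gamma)$.

The space $\Lift_\rho(k[\epsilon])$ has the finite dimension $r+\dim_k\Def_\rho(k[\epsilon])$. Hence
$$\Lift_\rho=h_{B^\square}$$
for a model $B^\square$. In the first case $B^\square$ is the local ring of $Y$ at the image of $\rho$, which is of finite type. In the second it is obtained from the local rings of the $Y_\Delta$ by Lemma \ref{l:limit}.

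The linear map $\Mat_n(k)\to\Mat_n(k)^s$ sending $X$ to $(X\rho(\gamma_j)-\rho(\gamma_j)X)_j$ has rank $r$. Choose a non-zero $r\times r$ minor. Its columns correspond to matrix units $X_1,\dots,X_r$. Its rows correspond to certain entries $c_1(\tau),\dots,c_r(\tau)$ of the matrices $\tau(\gamma_j)$, and we regard $c_1,\dots,c_r$ as elements of $B^\square$.

\begin{lemma}
\label{l:slice}
If $v_a\in\cW$ lifts $c_a(\rho)$ for $1\le a\le r$, then
$$R\cong B^\square_{\cW}/(c_1-v_1,\dots,c_r-v_r)\quad\text{and}\quad B^\square_{\cW}\cong R[[z_1,\dots,z_r]].$$
For a local homomorphism $\cW\to\cW'$ of complete Noetherian local rings, with residue extension $k'/k$, the versal ring of $k'\otimes_kV$ relative to $\cW'$ is $\cW'\hat\otimes_{\cW}R$.
\end{lemma}

\begin{proof}
Let $R_1$ be the displayed quotient, and put $g(z)=1+\sum_az_aX_a$. For $A$ in $\hC$ and $\tau\in\Lift_\rho(A)$, consider the $r$ equations
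$$c_a\bigl(g(z)\,\tau\,g(z)^{-1}\bigr)=v_a .$$
They hold at $z=0$ modulo $\gm_A$, and their Jacobian determinant there is the chosen minor. By Hensel's lemma they have a unique solution with all $z_a\in\gm_A$. So $\Lift_\rho$ is represented by $R_1[[z_1,\dots,z_r]]$, and $\Hom_{\hC}(R_1,A)\to\Def_\rho(A)$ is surjective. For $A=k[\epsilon]$ both sides have the same dimension. Hence $R_1$ is versal. The last assertion follows because the same $B^\square$ and $c_a$ serve for $\cW'$.
\end{proof}

For groups satisfying $\Phi_p$ the last assertion is \cite[Thm.~2.2]{BCdS1}. The next lemma is a form of Schlessinger's condition that automorphisms lift \cite{Sch}.

\begin{lemma}
\label{l:endo}
Suppose $R$ is universal. Let $\tau$ be a lift of $\rho$ over a ring $A$ in $\cC$. Then every matrix commuting with $\rho(\Gamma)$ lifts to a matrix commuting with $\tau(\Gamma)$.
\end{lemma}

\begin{proof}
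Let $X$ commute with $\rho(\Gamma)$. Put $A'=A[\epsilon]$, view $\tau$ as a lift over $A'$, and choose $g\in\GL_n(A')$ lifting $1+\epsilon X\in\GL_n(k[\epsilon])$. Then $(\tau,\tau)$ and $(\tau,g\tau g^{-1})$ are lifts over $A'\times_{k[\epsilon]}A'$ whose projections to either factor are strictly equivalent. A representable functor preserves fiber products, so some strict equivalence $(h_1,h_2)$ carries the first lift to the second. Both $h_1$ and $h_2^{-1}g$ commute with $\tau(\Gamma)$, and $h_1h_2^{-1}g$ reduces to $1+\epsilon X$. Its coefficient of $\epsilon$ is the required lift.
\end{proof}

\medbreak
\noindent{\bf Completion of the proof of Theorem \ref{t:descent}.}
Part (i) is contained in Lemma \ref{l:slice}.

Suppose that all $c_a(\rho)$ are algebraic over $\F_p$. Let $m_a$ be a monic integer polynomial lifting the minimal polynomial of $c_a(\rho)$, and let $v_a\in\cW$ be its root above $c_a(\rho)$. Since this root is simple modulo $\gm_{\cW}$, the elements $m_a(c_a)$ and $c_a-v_a$ of $B^\square_{\cW}$ differ by a unit factor. Therefore
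\begin{equation}
\label{e:slice}
R\cong B_{\cW}\quad\text{for}\quad B=B^\square/\bigl(m_1(c_1),\dots,m_r(c_r)\bigr).
\end{equation}
This proves (ii) when $k$ is algebraic over $\F_p$. It also proves the last assertion of the theorem, because an absolutely irreducible representation of a finite group in characteristic $p$ is conjugate to one with entries in its field of traces, which is finite.

Now let $k$ be separably closed. The morphism $\GL_{n,k}\to\mathbb A_k^r$ sending $g$ to $(c_a(g\rho g^{-1}))_a$ is smooth on an open neighborhood $\Omega$ of $1$. The image of $\Omega$ is open, so it contains a point whose coordinates are algebraic over $\F_p$. The fiber of $\Omega$ over this point is smooth and non-empty, so it has a $k$-point $g$. Replace $\rho$ by $g\rho g^{-1}$. Smoothness at $g$ means that the $c_a$ still index the rows of a non-zero $r\times r$ minor. So \eqref{e:slice} applies, and (ii) follows.

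For (iii) we take a quotient rather than a slice. On $Y_i$, commutators with the tautological matrices define a map from the free module $\Mat_n(\cO_{Y_i})$ to a direct sum of copies of this module. Let $Y_i'\subset Y_i$ be the locally closed subscheme on which its minors of size $r+1$ vanish and its minors of size $r$ generate the unit ideal. This subscheme contains $\rho$ and is stable under conjugation. If $Y_i\subset Y_j$ then $Y_i'=Y_i\cap Y_j'$, since on $Y_i$ the two maps differ only by a repetition of rows. By Lemma \ref{l:endo}, the matrices commuting with a lift over $A$ contain a free direct summand of $\Mat_n(A)$ of rank $n^2-r$. Consequently
\begin{equation}
\label{e:stratum}
\Lift_\rho(A)=\bigcup_iY_i'(A)_\rho\quad\text{for all $A$ in $\cC$}.
\end{equation}

On $Y_i'$ the kernel of the commutator map is a vector bundle whose formation commutes with base change. The stabilizer group scheme for the action of $\GL_n$ is open in this bundle, so it is smooth over $Y_i'$. An algebraic stack whose inertia is flat and locally of finite presentation is a gerbe over an algebraic space \cite[Tag 06QJ]{Stacks}. Hence $[Y_i'/\GL_n]$ is a gerbe over an algebraic space $Z_i$. The morphism $Y_i'\to Z_i$ is smooth and surjective, and $\GL_n\times Y_i'$ surjects onto $Y_i'\times_{Z_i}Y_i'$. So $Z_i$ is quasi-separated and of finite type over $T$. The maps $Z_i\to Z_j$ are closed immersions, as one sees by pulling back to $Y_j'$.

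For $A$ in $\cC$, the map $Y_i'(A)_\rho\to Z_i(A)_\rho$ is surjective by smoothness. If $\tau$ and $\tau'$ have the same image, the scheme of matrices conjugating $\tau$ into $\tau'$ is a torsor under the stabilizer of $\tau$, and so is smooth over $A$. Its $k$-point $1$ lifts to an $A$-point, which is a strict equivalence. Thus \eqref{e:stratum} gives
$$\Def_\rho(A)=\bigcup_iZ_i(A)_\rho .$$

A point of a quasi-separated algebraic space has a residue field, and it has an affine \'etale neighborhood with trivial residue field extension \cite[Tag 0BBP]{Stacks}. Apply this to the image of $\rho$ in $Z_i$, and let $B_i$ be the local ring of such a neighborhood. Its residue field is contained in that of $B^\square$, so $B_i$ is a model, and $h_{B_i}(A)=Z_i(A)_\rho$. If $\Gamma$ satisfies $\Phi_p$, there is only one $B_i$, and it is of finite type. Otherwise the completions $\hat B_i$, which do not depend on the neighborhoods, form an inverse system with surjective transition maps, and Lemma \ref{l:limit} applies. In both cases $\Def_\rho\cong h_B$ for a model of the required kind, so $R\cong B_{\cW}$. \qed

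\section{Constructing groups from models}
\label{s:construct}

\begin{thm}
\label{t:construct}
Let $B$ be a model. There are a profinite group $\Gamma$ and a representation $V$ over $k$, with $\End_{k\Gamma}(V)=k$ and $\dim_kV\le24$, whose universal deformation ring is $B_{\cW}$. If $B$ is of finite type, $\Gamma$ can be taken topologically finitely generated. If $k_B$ is finite, one can take $\Gamma$ topologically finitely generated and $V$ absolutely irreducible.
\end{thm}

Theorems \ref{t:descent} and \ref{t:construct} together imply Theorems \ref{t:main} and \ref{t:versal}, since topologically finitely generated groups satisfy $\Phi_p$. As $B_{\cW}=\hat B_{\cW}$, we may make the following assumption in proving Theorem \ref{t:construct}.

\begin{hypo}
\label{h:model}
Either $B$ is a complete model and $T=\Z_p$, or $B$ is a model of finite type over $T=\Z_p[[y_1,\dots,y_m]]$. We give $B$ the $\gm_B$-adic topology.
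\end{hypo}

When $k_B$ is infinite, $B$ is not generated by a compact subring in any useful sense, since such a subring has finite image in $k_B$. The first step is to show that compact additive subgroups, with a partial multiplication, do determine $h_B$.

\begin{lemma}
\label{l:compact}
Assume Hypothesis $\ref{h:model}$. There are compact $T$-submodules $L\subset M$ of $B$, with $1\in L$ and $L$ finitely generated, having the following property. Let $N=LM$, which is again compact. For $A$ in $\cC$, restriction is a bijection from $h_B(A)$ to the set of continuous additive maps $\varphi:N\to A$ which lift $N\to k$ and satisfy
\begin{equation}
\label{e:mult}
\varphi(1)=1,\qquad\varphi(ab)=\varphi(a)\varphi(b)\quad\text{for }a\in L,\ b\in M.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $B$ is a localization of its subring generated over $T$ by $u_1,\dots,u_d$. Choose $D\ge1$ such that the kernel of $T[U_1,\dots,U_d]\to B$ is generated in degrees at most $D$. Let $L=M$ be the image of the polynomials of degree at most $D$. Given $\varphi$, define a ring homomorphism $\psi:T[U]\to A$ by $\psi(t)=\varphi(t\cdot1)$ for $t\in T$ and $\psi(U_i)=\varphi(u_i)$. By \eqref{e:mult} and induction on the degree, $\psi(f)=\varphi(f(u))$ when $\deg f\le D$. So $\psi$ kills the kernel of $T[U]\to B$. Since $\psi$ lifts the map to $k$, it extends to an element of $h_B(A)$. This element agrees with $\varphi$ on $M$, hence on $N$, and it is the only one which does.

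Now suppose that $B$ is complete, and use the presentation \eqref{e:present}. Let $q_1,\dots,q_m\in\Z[U]$ generate $\gp$. Each generator $f_i$ of $\ker\pi$ is a convergent sum
$$f_i=\sum_{\alpha\in\mathbb N^m}\frac{a_{i,\alpha}}{s_\alpha}\,q^\alpha,\qquad a_{i,\alpha}\in\Z[U],\quad s_\alpha\in\Z[U]-\gp .$$
Let $D\ge1$ bound the degrees of the $q_j$, and let $D_\alpha$ bound the degrees of $s_\alpha$ and of $a_{1,\alpha},\dots,a_{c,\alpha}$. Put $b_\alpha=\pi(q^\alpha/s_\alpha)$. Let $L$ be the $\Z_p$-span of the monomials $u^\beta$ with $|\beta|\le D$. Let $M$ be the closure of the $\Z_p$-span of $L$ and the elements
$$u^\beta b_\alpha\qquad(\alpha\in\mathbb N^m,\ |\beta|\le D_\alpha).$$
There are finitely many of these for each $\alpha$, and they lie in $\gm_B^{|\alpha|}$. So $M$ has finite image in every $B/\gm_B^j$, and it is compact because $B$ is complete. Note that $\pi(q^\alpha)=s_\alpha(u)b_\alpha$ lies in $M$.

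Given $\varphi$, let $\psi\in h_P(A)$ be defined by $\psi(U_i)=\varphi(u_i)$. Repeated use of \eqref{e:mult} gives $\varphi(u^\beta)=\psi(U^\beta)$ for $|\beta|\le D$, and in particular $\varphi(\pi(q_j))=\psi(q_j)$. Since $\pi(q_j)$ and $u_i$ lie in $L$, induction on $|\alpha|$ and on $|\beta|$ gives
$$\varphi(\pi(q^\alpha))=\psi(q^\alpha),\qquad\varphi(u^\beta b_\alpha)=\psi(U^\beta)\,\varphi(b_\alpha)\quad\text{for }|\beta|\le D_\alpha .$$
Hence $\psi(s_\alpha)\varphi(b_\alpha)=\varphi(s_\alpha(u)b_\alpha)=\psi(q^\alpha)$. As $\psi(s_\alpha)$ is a unit, we find
\begin{equation}
\label{e:agree}
\varphi(u^\beta b_\alpha)=\psi(U^\beta q^\alpha/s_\alpha)\quad\text{for }|\beta|\le D_\alpha .
\end{equation}
Both maps are additive and continuous, so
$$\psi(f_i)=\sum_\alpha\varphi\bigl(a_{i,\alpha}(u)\,b_\alpha\bigr)=\varphi(\pi(f_i))=0 .$$
Thus $\psi$ factors through an element of $h_B(A)$. By \eqref{e:agree} and continuity this element agrees with $\varphi$ on $M$, and then on $N$ by \eqref{e:mult}. It is unique because it is determined by its values on the $u_i$.
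\end{proof}

\begin{lemma}
\label{l:ring}
Assume Hypothesis $\ref{h:model}$. There are a profinite $\Z_p$-algebra $\Lambda$ and a continuous homomorphism $\sigma:\Lambda\to\Mat_3(k)$ such that $\Def_\sigma\cong h_B$ on $\cC$ and only scalars commute with $\sigma(\Lambda)$. In the finite type case, $\Lambda$ is topologically finitely generated as a ring.
\end{lemma}

\begin{proof}
With the notation of Lemma \ref{l:compact}, put
$$\Lambda=\begin{pmatrix}T&L&N\\0&T&M\\0&0&T\end{pmatrix},$$
and let $\sigma$ send each entry to its image in $k$. This is a compact Hausdorff ring, hence a profinite ring. In the finite type case it is a finite $T$-algebra, so it is topologically finitely generated. It contains the matrix units $e_{11},e_{22},e_{33},e_{12},e_{23}$. Over any commutative ring, only scalars commute with these five matrices.

Call a lift $\sigma'$ of $\sigma$ \emph{normalized} if it sends each of these five elements to the corresponding matrix unit. Conjugating an arbitrary lift by $\sum_ie_{ii}\sigma'(e_{ii})$ makes it fix the $e_{ii}$. It then acts entry by entry, and a further conjugation by a diagonal matrix congruent to $1$ normalizes it. So each strict equivalence class contains exactly one normalized lift.

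Let $\varphi:N\to A$ be the action of a normalized lift on the upper right entry. Multiplying by $e_{12}$ and $e_{23}$ shows that the lift acts on $L$ and $M$ by the restrictions of $\varphi$, and on each diagonal entry by $t\mapsto\varphi(t\cdot1)$. Its multiplicativity then gives \eqref{e:mult}. By Lemma \ref{l:compact}, the normalized lifts are exactly the maps obtained by applying an element of $h_B(A)$ to all entries, and different elements give different lifts.
\end{proof}

The next lemma converts a ring into a group. The use of the relations among elementary matrices follows \cite{Dor}. The diagonal elements of order prime to $p$ let us treat non-commutative rings and arbitrary $\sigma$.

\begin{lemma}
\label{l:group}
Let $\Lambda$ be a profinite $\Z_p$-algebra and let $\sigma:\Lambda\to\Mat_n(k)$ be a continuous homomorphism. There are a profinite group $\Gamma$ and a representation $\rho$ of $\Gamma$ over $k$ such that $\Def_\rho\cong\Def_\sigma$ on $\cC$. The dimension of $\rho$ is $4n$ if $p$ is odd and $8n$ if $p=2$. The representations $\rho$ and $\sigma$ have isomorphic endomorphism rings, and $\rho$ is absolutely irreducible if $n=1$. If $\Lambda$ is topologically finitely generated as a ring, then $\Gamma$ is topologically finitely generated.
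\end{lemma}

\begin{proof}
If $p$ is odd, put $\ell=2$ and $\omega=-1\in\Lambda$. If $p=2$, first replace $\Lambda$ by $\Mat_2(\Lambda)$ and $\sigma$ by $\Mat_2(\sigma)$. This does not change the deformation functor or the endomorphism ring, because conjugation by $\sum_ie_{i1}\sigma'(e_{1i})$ makes any lift $\sigma'$ fix the matrix units. Then put $\ell=3$ and $\omega=\left(\begin{smallmatrix}0&-1\\1&-1\end{smallmatrix}\right)$. In both cases $\ell$ is invertible and $1+\omega+\dots+\omega^{\ell-1}=0$. We keep the letter $n$ for the dimension of $\sigma$.

Let $\Gamma$ be the closed subgroup of $\GL_4(\Lambda)$ generated by
$$t_{ij}(\lambda)=1+\lambda e_{ij}\quad(i\ne j,\ \lambda\in\Lambda)\qquad\text{and}\qquad d_i=1+(\omega-1)e_{ii},$$
and let $\rho$ be the restriction of $\Mat_4(\sigma)$. For distinct $i,j,l$ one has
\begin{equation}
\label{e:steinberg}
t_{ij}(\lambda)t_{ij}(\mu)=t_{ij}(\lambda+\mu),\qquad[t_{ij}(\lambda),t_{jl}(\mu)]=t_{il}(\lambda\mu).
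\end{equation}
These relations prove the assertion on finite generation. The additive span of $\Gamma$ is all of $\Mat_4(\Lambda)$. So a matrix intertwining $\Mat_4(\sigma')|_\Gamma$ and $\Mat_4(\sigma'')|_\Gamma$ is block diagonal, with four equal blocks which intertwine $\sigma'$ and $\sigma''$. This proves the assertions on endomorphisms and irreducibility, and shows that $\sigma'\mapsto\Mat_4(\sigma')|_\Gamma$ induces an injection $\Def_\sigma(A)\to\Def_\rho(A)$.

To prove surjectivity, let $\tau$ be a lift of $\rho$ over $A$ in $\cC$. We write its values as $4\times4$ matrices with entries in $\Mat_n(A)$. The elements
$$\varepsilon_i=1-\ell^{-1}\bigl(1+\tau(d_i)+\dots+\tau(d_i)^{\ell-1}\bigr)$$
are commuting idempotents lifting the $e_{ii}$. An idempotent which reduces to $0$ is $0$, so they are orthogonal and have sum $1$. After conjugating by $\sum_ie_{ii}\varepsilon_i$ we may assume that $\varepsilon_i=e_{ii}$. Then $\tau(d_i)$ is block diagonal and is the identity outside the $i$th block.

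Fix $l$, and let $H_l$ be the group generated by the $t_{ij}(\lambda)$ with $i,j\ne l$. It commutes with $d_l$, so $\tau(H_l)$ commutes with $e_{ll}$. Its action on the $l$th block is a homomorphism to the nilpotent group $1+\Mat_n(\gm_A)$. By \eqref{e:steinberg} the group $H_l$ is perfect, so this action is trivial. It follows that $\tau(t_{ij}(\lambda))=1+X$, where the blocks $X_{ab}$ vanish unless $a,b\in\{i,j\}$.

Choose $l\notin\{i,j\}$, and write $\tau(t_{il}(1))=1+X'$ and $\tau(t_{lj}(1))=1+X''$. Both $X'$ and $X''$ commute with $X$, and the blocks $X'_{il}$ and $X''_{lj}$ are invertible. The $l$th row and column of $X$ vanish. Hence for $a\in\{i,j\}$ we have
$$X_{ai}X'_{il}=(XX')_{al}=(X'X)_{al}=0,\qquad X''_{lj}X_{jj}=(X''X)_{lj}=(XX'')_{lj}=0 .$$
So $X_{ii}=X_{ji}=X_{jj}=0$, and
$$\tau(t_{ij}(\lambda))=1+\varphi_{ij}(\lambda)e_{ij}$$
for continuous maps $\varphi_{ij}:\Lambda\to\Mat_n(A)$ lifting $\sigma$. By \eqref{e:steinberg} they are additive, and
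\begin{equation}
\label{e:cocycle}
\varphi_{il}(\lambda\mu)=\varphi_{ij}(\lambda)\varphi_{jl}(\mu)\quad\text{for distinct }i,j,l.
\end{equation}
Applying this twice with $\lambda=\mu=1$ gives $\varphi_{ij}(1)\varphi_{ji}(1)=1$. After conjugating by $\mathrm{diag}(1,\varphi_{12}(1),\varphi_{13}(1),\varphi_{14}(1))$ we may thus assume that all $\varphi_{ij}(1)$ equal $1$. Now \eqref{e:cocycle} shows that the $\varphi_{ij}$ all coincide with one ring homomorphism $\sigma'$. The relation $d_it_{ij}(1)d_i^{-1}=t_{ij}(\omega)$ shows that the $i$th block of $\tau(d_i)$ is $\sigma'(\omega)$. So $\tau$ and $\Mat_4(\sigma')$ agree on topological generators of $\Gamma$, and hence on $\Gamma$.
\end{proof}

\medbreak
\noindent{\bf Completion of the proof of Theorem \ref{t:construct}.}
Apply Lemma \ref{l:group} to the pair $(\Lambda,\sigma)$ of Lemma \ref{l:ring}. We obtain a representation $\rho$ of dimension $12$ or $24$, with scalar endomorphisms, such that $\Def_\rho\cong h_B$. By Lemma \ref{l:represent} its universal deformation ring is $B_{\cW}$. If $k_B$ is finite, we instead take $\Lambda=\hat B$ and let $\sigma:\hat B\to k$ be the residue map. This ring is profinite and topologically finitely generated, and $\Def_\sigma=h_B$. \qed

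\section{Hypersurface examples over infinite fields}
\label{s:examples}

Let $S$ be a power series ring over $k$ in finitely many variables, possibly none. For distinct elements $\lambda_1,\dots,\lambda_s$ of $S-\{0,1\}$ put
\begin{equation}
\label{e:hyper}
R(S;\lambda_1,\dots,\lambda_s)=S[[x,y]]\Big/\Bigl(x\,y^2(x+y)^3\prod_{i=1}^s(x+\lambda_iy)^{i+3}\Bigr).
\end{equation}
The exponents label the branches, so that the $\lambda_i$ can be recovered as cross ratios from any model.

\begin{lemma}
\label{l:cross}
Let $R$ be the ring \eqref{e:hyper}. Suppose $R\cong B_k$, where $B$ is a model with $pB=0$ which is complete or of finite type. Let $C$ be the image of $B$ in $R/(x,y)=S$. Then $C_k=S$, and $\lambda_1,\dots,\lambda_s$ lie in $C$.
\end{lemma}

\begin{proof}
Let $l_j$ be the linear form which occurs with exponent $j$ in \eqref{e:hyper}. The minimal primes of $R$ are the $l_jR$, and the local ring of $R$ at $l_jR$ has length $j$. By Lemma \ref{l:regular}, $B\to R$ is faithfully flat with regular fibers. So $\gp_j=B\cap l_jR$ is a minimal prime of $B$, and $\gp_jR$ is the intersection of the minimal primes of $R$ above $\gp_j$. The local ring of $R$ at each of these has the same length as $B_{\gp_j}$. Hence there is only one of them, and $\gp_jR=l_jR$. Since $R$ is local, some $b_j\in\gp_j$ is a unit multiple of $l_j$.

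Put $\gq=(b_1,b_2)$. Then $\gq R=(x,y)$, so $\gq=B\cap(x,y)$ by faithful flatness. Thus $C=B/\gq$ and $C_k=S$, and all $b_j$ lie in $\gq$. Write $b_j=\alpha_jb_1+\beta_jb_2$ in $\gq/\gq^2$, with $\alpha_j,\beta_j\in C$. In the free $S$-module $(x,y)/(x,y)^2$ we have $b_j=v_jl_j$ with $v_j\in S^*$. Comparing coefficients gives
$$v_3=\alpha_3v_1=\beta_3v_2,\qquad v_{i+3}=\alpha_{i+3}v_1,\qquad v_{i+3}\lambda_i=\beta_{i+3}v_2 .$$
So $\beta_3$ and $\alpha_{i+3}$ are units of $S$, hence of $C$, and $\lambda_i=\beta_{i+3}\alpha_3/(\alpha_{i+3}\beta_3)$ lies in $C$.
\end{proof}

By Lemma \ref{l:slice}, if $R$ is a versal deformation ring of $\Gamma$ relative to $\cW$, then $R/\gm_{\cW}R$ is one relative to $k$, and it remains so after extending $k$. We use this in each of the next three lemmas.

\begin{lemma}
\label{l:ex1}
If $u\in k$ is transcendental over $\F_p$, no versal deformation ring $R$ has $R/\gm_{\cW}R\cong R(k;u)$.
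\end{lemma}

\begin{proof}
We may assume that $\cW=k$ is algebraically closed. By Theorem \ref{t:versal} and Lemma \ref{l:cross}, there would be a model $C\subset k$ containing $u$ with $C_k=k$. By Lemma \ref{l:regular} the field $k_C$ is then algebraic over $\F_p$, a contradiction.
\end{proof}

\begin{lemma}
\label{l:ex2}
Suppose $k$ is infinite and algebraic over $\F_p$. Choose $f\in k[[t]]$ whose coefficients generate an infinite field. Then no versal deformation ring $R$ has $R/\gm_{\cW}R\cong R(k[[t]];t,f)$.
\end{lemma}

\begin{proof}
Otherwise Theorem \ref{t:versal} and Lemma \ref{l:cross} give a complete model $C\subset S=k[[t]]$ containing $t$ and $f$, with $C_k=S$. The field $k_C$ is finite, so $\gm_CS=tS$ by Lemma \ref{l:regular}. Faithful flatness gives $\gm_C=tC$. The coefficient field of $C$ is finite, so it consists of constants. Hence $C=k_C[[t]]$, which does not contain $f$.
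\end{proof}

The third example shows that the infinitely generated groups of \S\ref{s:construct} are needed. Let $u\in k$ be transcendental over $\F_p$, and let $g_1,g_2,\dots$ be the monic irreducible polynomials over $\F_p$. Let $B$ be the complete model defined by the formula \eqref{e:hyper} with $\F_p(u)[[t]]$ in place of $S$ and with
$$\lambda_1=u,\qquad\lambda_2=t,\qquad\lambda_3=\sum_{j\ge1}\frac{t^j}{g_j(\lambda_1)} .$$

\begin{lemma}
\label{l:ex3}
For this model, $B_{\cW}$ is a universal deformation ring, but it is not a versal deformation ring of any group satisfying $\Phi_p$.
\end{lemma}

\begin{proof}
The first claim follows from Theorem \ref{t:construct}. For the second we may assume that $\cW=k$ is algebraically closed. Then $B_k=R(S;\lambda_1,\lambda_2,\lambda_3)$, where $S=k[[\delta,t]]$ and $\lambda_1$ is now $u+\delta$. If the claim fails, Theorem \ref{t:versal} and Lemma \ref{l:cross} give a model $C\subset S$ of finite type which contains the $\lambda_i$ and satisfies $C_k=S$. Since $u\in k_C$, the quotient $S/\gm_CS$ of $S/tS=k[[\delta]]$ has positive dimension. So $\gm_CS=tS$, and $\gm_C=tC$.

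Write $C$ as a localization of a subring $C_0$ which contains the $\lambda_i$ and is finitely generated over $\F_p[[y_1,\dots,y_m]]$. After inverting one element outside $\gm_C$, we may assume that $C_0\cap\gm_C=tC_0$. The $y_i$ map into this ideal, so $C_0/tC_0$ is a non-zero finitely generated $\F_p$-algebra. Let $C_1\subset C$ be the localization of $C_0$ at $1+tC_0$. Then $C_1\cap tS=tC_1$, the elements of $1+tC_1$ are units, and $C_1/tC_1=C_0/tC_0$.

Put $\mu_j=\sum_{i\ge j}t^{i-j}/g_i(\lambda_1)\in S$. We have $\mu_1=\lambda_3/t\in C_1$. If $\mu_j\in C_1$, then $g_j(\lambda_1)\mu_j\in1+tC_1$. So $g_j(\lambda_1)$ is a unit of $C_1$, and $\mu_{j+1}=(\mu_j-g_j(\lambda_1)^{-1})/t$ lies in $C_1$. By induction every $g_j(\lambda_1)$ is a unit in $C_0/tC_0$. But this ring has a finite residue field, in which $\lambda_1$ is a root of some $g_j$. This is a contradiction.
\end{proof}

\medbreak
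\noindent{\bf Proof of Corollary \ref{c:main}.}
(a) If $k$ is infinite, lift the equation of the hypersurface in Lemma \ref{l:ex1} or Lemma \ref{l:ex2} to $\cW$. The resulting ring is flat over $\cW$ and is not a versal deformation ring. Next, $\cW/p\cW$ has a coefficient field, so every $V$ lifts to it. Hence $k$ can be a versal deformation ring only if there is a $\cW$-algebra map $k\to\cW/p\cW$, that is, only if $\gm_{\cW}=p\cW$. Conversely, if $k$ is finite and $\gm_{\cW}=p\cW$, then $\cW$ is a quotient of $W(k)$. Each $R$ in $\hC$ is then a model with $R_{\cW}=R$, and Theorem \ref{t:main} applies.

(b) If $k$ is algebraic over $\F_p$, every complete model has finite residue field, and so is of finite type. If not, apply Lemma \ref{l:ex3}.

(c) The condition is sufficient by Theorem \ref{t:main} and Lemma \ref{l:represent}. Conversely, let $R\cong B_{\cW}$, and put $\bar B=B/pB$ and $\bar R=R/\gm_{\cW}R=\bar B_k$. It suffices to show that $k_B$ is finite. If it is not, then $\gm_B\bar R$ is a non-maximal prime of $\bar R$ by Lemma \ref{l:regular}. So $\bar R$ is not Artinian, and by assumption it is regular at this prime. Flatness implies that $\bar B$ is regular. Since the closed fiber of $\bar B\to\bar R$ is regular as well, $\bar R$ is regular \cite[Thm.~23.7]{Mats}, contrary to the assumption. \qed

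\begin{example}
\label{e:witt}
Let $k$ be perfect, let $\cW=W(k)$, and let $u\in\cW$ have transcendental residue. Suppose that $R=\cW[[t]]/(t(t-p)(t-up))$ were a versal deformation ring. By Lemma \ref{l:slice} we may take $k$ algebraically closed. Theorem \ref{t:versal} and Corollary \ref{c:main}(c) then give $R=\cW\hat\otimes_{W(\F)}B$ with $\F$ finite. Here $B$ is finite over $\Z_p$, because $B/pB$ is finite. Since $B$ spans $R$ over $\cW$, it contains an element $b=\alpha+\beta t+\gamma t^2$ with $\alpha,\gamma\in\cW$ and $\beta\in\cW^*$. The values $b(0),b(p),b(up)$ are algebraic over $\Q_p$. So is
$$\frac{b(up)-b(0)}{b(p)-b(0)}=\frac{u(\beta+\gamma up)}{\beta+\gamma p},$$
which is congruent to $u$ modulo $p$. This contradicts the choice of $u$.
\end{example}

\section{Deformation rings over $p$-adic fields}
\label{s:padic}

Let $K$ be a finite extension of $\Q_p$ with ring of integers $\cO$. We now let $A$ run over the Artinian local $K$-algebras with residue field $K$, each with its topology as a finite dimensional $K$-vector space. A lift over a complete local $K$-algebra means a compatible system of lifts over its Artinian quotients. The other definitions of \S\ref{s:models} are unchanged. The proof of Lemma \ref{l:group} uses only that $\ell$ is invertible in $A$ and that $\gm_A$ is nilpotent, so that lemma holds in this setting.

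\medbreak
\noindent{\bf Proof of Theorem \ref{t:padic}.}
Write $R=K[[x_1,\dots,x_d]]/(f_1,\dots,f_c)$, where the $f_i$ have no constant term. Choose integers $0=a_0\le a_1\le\cdots$, with $a_{m+m'}\ge a_m+a_{m'}$, so large that all $f_i$ lie in
$$\Lambda_0=\prod_{\alpha\in\mathbb N^d}p^{-a_{|\alpha|}}\cO\,x^\alpha\ \subset\ K[[x_1,\dots,x_d]].$$
This is a subring, and it is profinite in the product topology. The finitely generated ideal $(f_1,\dots,f_c)\Lambda_0$ is closed. Let $\Lambda$ be the quotient, and let $\sigma:\Lambda\to K$ take the constant term.

A continuous lift of $\sigma$ to $A$ is $\cO$-linear, since $K/\Q_p$ is separable, and it sends each $x_i$ to some $\xi_i\in\gm_A$. Because $p$ is invertible in $A$, it is evaluation at $\xi$ on the polynomials in $\Lambda_0$. These are dense, so the same holds on all of $\Lambda_0$. Conversely, evaluation at a tuple of nilpotent elements involves only finitely many coefficients, so it is continuous. Hence $\Def_\sigma(A)$ is the set of local $K$-algebra homomorphisms $R\to A$, and Lemma \ref{l:group} proves the first assertion.

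If the $f_i$ converge near $0$, we can multiply the $x_j$ and the $f_i$ by powers of $p$ to arrange that $f_i\in\cO[[x_1,\dots,x_d]]$. We may then take all $a_m=0$. In this case $\Lambda$ is topologically finitely generated, and so is the resulting group.

For the converse, suppose that $\Gamma$ satisfies $\Phi_p$, and let $\rho:\Gamma\to\GL_n(K)$ be continuous. We compare lifts of $\rho$ with lifts of its reduction, as in \cite[\S2.3]{Kis}. After conjugation $\rho$ takes values in $\GL_n(\cO)$; let $\bar\rho$ be its reduction. The preimage in $\GL_n(A)$ of $1+\Mat_n(\gm_{\cO})$ has a finite normal series whose quotients are pro-$p$ groups or $K$-vector spaces, so its compact subgroups are pro-$p$. As in Lemma \ref{l:algebraic}, we may therefore assume that $\Gamma$ has topological generators $\gamma_1,\dots,\gamma_s$. Relative to $\cW=\cO$, the functor $\Lift_{\bar\rho}$ is represented by a ring $\cO[[x]]/I$, where the variables $x$ are the entries of the matrices $\tau(\gamma_j)-\rho(\gamma_j)$.

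If $\tau$ is a lift of $\rho$ over $A$, these entries are nilpotent and generate a finite local $\cO$-subalgebra $A_0$ of $A$. The compact group $\GL_n(A_0)$ contains $\tau(\Gamma)$, so $\tau$ comes from a homomorphism $\cO[[x]]/I\to A_0$. Conversely, each zero of $I$ with coordinates in $\gm_A$ gives a continuous lift of $\rho$. Thus $\Lift_\rho$ is represented by $K[[x]]/IK[[x]]$. The proof of Lemma \ref{l:slice}, with $v_a=c_a(\rho)$, shows that the versal ring of $\rho$ is obtained by setting $r$ of the variables equal to $0$. It is therefore defined by power series with coefficients in $\cO$, and these converge near $0$. \qed

\begin{thebibliography}{99}

\bibitem{And} M.~Andr\'e, Localisation de la lissit\'e formelle. Manuscripta Math. 13 (1974), 297--307.

\bibitem{BC} F.~M.~Bleher and T.~Chinburg, Universal deformation rings need not be complete intersections. Math. Ann. 337 (2007), 739--767.

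\bibitem{BCdS1} F.~M.~Bleher, T.~Chinburg and B.~de Smit, Deformation rings which are not local complete intersections. Preprint, 2010. {\tt arXiv:1003.3143}

\bibitem{BCdS2} F.~M.~Bleher, T.~Chinburg and B.~de Smit, Inverse problems for deformation rings. Trans. Amer. Math. Soc. 365 (2013), 6149--6165.

\bibitem{dSL} B.~de Smit and H.~W.~Lenstra, Explicit construction of universal deformation rings. In: Modular Forms and Fermat's Last Theorem (Boston, MA, 1995), Springer-Verlag, 1997, pp. 313--326.

\bibitem{Dor} K.~Dorobisz, The inverse problem for universal deformation rings and the special linear group. Trans. Amer. Math. Soc. 368 (2016), 8597--8613.

\bibitem{Dor2} K.~Dorobisz, A necessary condition for characteristic zero universal deformation rings of finite group representations. Preprint, 2014. {\tt arXiv:1407.3922}

\bibitem{EM} T.~Eardley and J.~Manoharmayum, The inverse deformation problem. Compos. Math. 152 (2016), 1725--1739.

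\bibitem{Hil} L.~Hille, Moduli of representations, quiver Grassmannians, and Hilbert schemes. Preprint, 2015. {\tt arXiv:1505.06008}

\bibitem{HZ} B.~Huisgen-Zimmermann, The geometry of uniserial representations of finite dimensional algebras I. J. Pure Appl. Algebra 127 (1998), 39--72.

\bibitem{Kis} M.~Kisin, Moduli of finite flat group schemes, and modularity. Ann. of Math. 170 (2009), 1085--1180.

\bibitem{Lara} M.~Lara, On the inverse problem for deformations of finite group representations. Preprint, 2019. {\tt arXiv:1910.12160}

\bibitem{Mats} H.~Matsumura, Commutative Ring Theory. Cambridge University Press, Cambridge, 1989.

\bibitem{Maz} B.~Mazur, Deforming Galois representations. In: Galois groups over $\mathbb{Q}$ (Berkeley, CA, 1987), Springer-Verlag, 1989, pp. 385--437.

\bibitem{Rei} M.~Reineke, Every projective variety is a quiver Grassmannian. Algebr. Represent. Theory 16 (2013), 1313--1314.

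\bibitem{Row} L.~H.~Rowen, Polynomial Identities in Ring Theory. Academic Press, New York, 1980.

\bibitem{Sch} M.~Schlessinger, Functors of Artin rings. Trans. Amer. Math. Soc. 130 (1968), 208--222.

\bibitem{Stacks} The Stacks Project Authors, The Stacks Project. {\tt stacks.math.columbia.edu}

\bibitem{WE} C.~Wang-Erickson, Algebraic families of Galois representations and moduli spaces. Math. Ann. 371 (2018), 1615--1681.

\bibitem{Whi} H.~Whitney, Local properties of analytic varieties. In: Differential and Combinatorial Topology, Princeton University Press, 1965, pp. 205--244.

\end{thebibliography}
\end{document}
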